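\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\pa{\partial}
\def\lm{\lambda}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\PP{\mathcal P}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ins}[1]{\xrightarrow{\ \mathrm{#1}\ }}

\begin{document}

\title[Undecidability and infinite fibers for CT maps]{Cannon--Thurston maps: undecidability, infinite fibers and rays that do not land}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a hyperbolic subgroup of a hyperbolic group admits a Cannon--Thurston (CT) map. The problem is $\Pi^0_3$-complete, already for free subgroups of one fixed small cancellation group. We also construct a CT map with a Cantor set inside a single fiber, and a free subgroup with a geodesic ray that does not converge in the boundary of the ambient group. Every non-elementary torsion-free hyperbolic group occurs as the subgroup in examples of all three kinds. These results come from one construction, in which a Turing machine prescribes the boundary behaviour of a free subgroup.
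\end{abstract}

\tableofcontents

\section{Introduction}

Let $H<G$ be hyperbolic groups, with Gromov compactifications $\bar H=H\cup\pa H$ and $\bar G=G\cup\pa G$. If the inclusion extends continuously to $\bar H\to\bar G$, the resulting map $\pa H\to\pa G$ is called the Cannon--Thurston (CT) map, after \cite{CT}. Mitra proved that it exists for normal subgroups \cite{Mit1}, and for vertex groups of graphs of hyperbolic groups with quasiconvex edge groups \cite{Mit2}. He asked whether it always exists \cite[Question 1.19]{Bes}. Baker and Riley \cite{BR} found a counterexample, which left the following problem.

\smallskip
\noindent{\bf Question 1.} {\em How can one tell whether a given pair $H<G$ admits a CT map?}
\smallskip

M. Kapovich and Sardar \cite{KS} and Halder and Sardar \cite{HS} give sufficient conditions for subgroups of graphs of groups. More counterexamples are in \cite{MO,HMS,Ray}. Two further questions arise, according to whether the map exists or not.

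\smallskip
\noindent{\bf Question 2.} {\em If the CT map exists, must its fibers be finite?}
\smallskip

They are finite in the example of Cannon and Thurston, and for the extensions of free groups studied in \cite{KL,DKT}. Swarup raised the question for vertex groups \cite[Question 1.20]{Bes}. Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM} recently obtained uniform finiteness in both of Mitra's settings.

\smallskip
\noindent{\bf Question 3.} {\em If the CT map does not exist, must every geodesic ray of $H$ still land, that is, converge to a point of $\pa G$?}
\smallskip

This property was studied by Halder, Mj and Sardar \cite{HMS}, who proved it for several families of pairs without CT maps.

We show that Question 1 has no algorithmic answer, and that the answer to Questions 2 and 3 is no. To our knowledge none of these statements was known. By a {\em computable family of free subgroups} of $G$ we mean free subgroups $H_e$, $e\ge1$, of rank $8$, with an algorithm that writes down a free basis of $H_e$ from $e$.

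\smallskip
\noindent{\bf Theorem A} (Theorem \ref{thm-A}){\bf.} {\em There is a torsion-free hyperbolic $C'(1/12)$ group $G$ with a computable family of free subgroups $H_e$ such that
\[\{e: H_e\to G\text{ admits a CT map}\}\]
is $\Pi^0_3$-complete. In particular, the existence of CT maps is undecidable.}
\smallskip

Mitra's criterion (Subsection \ref{sub-ct}) expresses the existence of a CT map as a statement of the form $\forall\exists\forall$ with a decidable matrix. By Theorem A, no criterion of lower logical complexity is equivalent to it.

\smallskip
\noindent{\bf Theorem B} (Theorem \ref{thm-B}){\bf.} {\em There is a torsion-free hyperbolic $C'(1/12)$ group $G$ with a finitely generated free subgroup $H$ such that the CT map $\pa H\to\pa G$ exists and sends a Cantor set to a single point.}
\smallskip

This is the worst that can happen topologically, since the fibers of a CT map are always totally disconnected (Proposition \ref{prop-light}).

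\smallskip
\noindent{\bf Theorem C} (Theorem \ref{thm-C}){\bf.} {\em There is a torsion-free hyperbolic $C'(1/12)$ group $G$ with a computable family of free subgroups $H_e$ such that
\[\{e:\text{every geodesic ray of $H_e$ lands in }\pa G\}\]
is $\Pi^1_1$-complete. In particular, some $H_e$ has a ray that does not land.}
\smallskip

Fixing the isomorphism type of the subgroup does not help. The next theorem applies, for instance, to closed hyperbolic surface groups.

\smallskip
\noindent{\bf Theorem D} (Theorem \ref{thm-D}){\bf.} {\em Let $H$ be a non-elementary torsion-free hyperbolic group. The existence of CT maps for embeddings of $H$ in hyperbolic groups is undecidable. One such embedding has a CT map that sends a Cantor set to a point. Another has a geodesic ray that does not land.}
\smallskip

Halder and Sardar \cite[Question 2]{HS} ask when a subgraph of subgroups admits a CT map, given that its vertex groups do. This restricted problem is also undecidable.

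\smallskip
\noindent{\bf Theorem E} (Theorem \ref{thm-E}){\bf.} {\em There is a hyperbolic HNN extension $\hat G$ of a hyperbolic group $G$ over quasiconvex subgroups, with stable letter $z$, and a computable family of free subgroups $H_e<G$ meeting the edge groups trivially, with the following property. Every inclusion $H_e\to G$ admits a CT map, but it is undecidable whether $H_e*\langle z\rangle\to\hat G$ does.}
\smallskip

Theorems A, B and C are instances of one realization result, Theorem \ref{thm-main}, which is the main theorem of the paper.

\smallskip
\noindent{\bf A few words on the proof.} We consider finite systems of rules that place tokens on a hyperbolic group $Q$. A rule may require several tokens to be present at one point, and this allows the system to compute. Each rule is turned into small cancellation relations, giving a hyperbolic group $G>Q$. If no token is produced twice, the letters attached to the initial tokens generate a free subgroup $F<G$. Every later token has a parent, so the tokens form a forest drawn in $Q$. The central step, Theorem \ref{thm-dict}, shows that the boundary behaviour of $F\to G$ is that of this forest. We then make a Turing machine draw the forest.

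Several ingredients come from earlier work. The relations are a one-sided form of those of Rips \cite{Rips}, as in \cite{BR} and in the work of Dani and Riley \cite{DR}. The latter authors use branching tracks, which resemble the walls below, and they suggest emulating machines inside hyperbolic groups. The convexity argument is the ladder method of McCammond and Wise \cite{MW}. Drawing a computation in the hyperbolic plane goes back to Robinson \cite{Rob}. Kazachkov \cite{Kaz} has recently encoded undecidable problems in free subgroups of right-angled Artin groups. The amalgam behind Theorem D is that of I. Kapovich \cite{Kap} and Matsuda--Oguni \cite{MO}.

\smallskip
\noindent{\bf Organization of the paper}: Section \ref{sec-prelim} collects standard facts. Section \ref{sec-rules} constructs the pair $F<G$ and compares it with the forest. Section \ref{sec-draw} builds the rule systems that we need. Section \ref{sec-main} proves the main theorem and Theorems A and C. Theorem B is proved in Section \ref{sec-fibers}, and Theorems D and E in Section \ref{sec-other}.

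\section{Preliminaries}\label{sec-prelim}

\subsection{Gromov boundary and Cannon--Thurston maps}\label{sub-ct}
For a hyperbolic group $G$ we write $d_G$ for a word metric, $[x,y]_G$ for a geodesic, and $\rho$ for a metric inducing the topology of $\bar G$. If $x_n$ leaves every finite subset of $G$, then $\rho(x_n,y_n)\to0$ if and only if $d_G(1,[x_n,y_n]_G)\to\infty$. If $Q<G$ is quasiconvex, then $\bar Q$ embeds in $\bar G$.

For hyperbolic groups $H<G$ the following are equivalent (see \cite{Mit2} and \cite[Section 2]{HS}).
\begin{enumerate}
\item The CT map exists.
\item There are no sequences $h_n,h_n'\in H$ with a common limit in $\pa H$ such that the geodesics $[h_n,h'_n]_G$ all meet a fixed ball.
\item (Mitra's criterion) For every $K$ there is $K'$ such that, for all $h,h'\in H$, $d_G(1,[h,h']_G)\le K$ implies $d_H(1,[h,h']_H)\le K'$.
\end{enumerate}

\subsection{Small cancellation}
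Fix a finite $C'(1/12)$ presentation in which no relator is a proper power. The group is hyperbolic and torsion-free. Relators and their inverses are read cyclically. Call a word {\em taut} if it is freely reduced and contains no more than two thirds of any relator as a subword. Geodesic words are taut.

\begin{lemma}\label{lem-ladder}
Let $\sigma$ be a path with taut label in the Cayley graph, and let $\gamma$ be a geodesic with the same endpoints.
\begin{enumerate}
\item If $\sigma$ is closed, it has length zero.
\item The Hausdorff distance between $\sigma$ and $\gamma$ is at most the maximal length of a relator.
\item Each edge of $\gamma$ lies on $\sigma$, or on a relator cycle that shares with $\sigma$ a subpath of more than a third of the length of the cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a reduced diagram with boundary $\sigma\gamma^{-1}$. By \cite[Theorem 9.4]{MW}, it is a vertex, a single $2$-cell, a ladder with a spur or shell at each end, or it has at least three spurs or shells. Here a shell is a $2$-cell whose boundary consists of a subpath of the boundary path and at most three pieces. That subpath is more than $3/4$ of a relator. Since $\sigma$ and $\gamma$ are taut, each spur or shell has one of the two common endpoints in the interior of its outer path. So there are at most two of them, and at most one if $\sigma$ is closed. A taut word is not a relator, and (1) follows.

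If the diagram is a ladder, then $\sigma$ and $\gamma$ are its two sides. In every case, each $2$-cell is bounded by a subpath of $\sigma$, a subpath of $\gamma$, and at most two pieces. This gives (2). It also gives (3), because $1-\frac12-\frac2{12}=\frac13$.
\end{proof}

\subsection{Complete sets}\label{sub-rec}
We use two classical facts; see \cite{Rog}.
\begin{enumerate}
\item There are uniformly computably enumerable sets $X_{e,k}\subseteq\N$ such that $\{e: X_{e,k}\text{ is finite for all }k\}$ is $\Pi^0_3$-complete.
\item There are uniformly computable trees $Y_e\subseteq\N^{<\N}$ such that the set $\{e: Y_e\text{ has no infinite path}\}$ is $\Pi^1_1$-complete.
\end{enumerate}

\section{Geometry of rule systems}\label{sec-rules}

\begin{convention}\label{con-Q}
$Q$ is a group with a finite $C'(1/12)$ presentation on generators $A$. Its relators have length greater than $12$ and are not proper powers.
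\end{convention}

\subsection{Basics of rule systems}

\begin{defn}
A {\em rule system} on $Q$ consists of a finite set $S$ of {\em types} and a finite set of {\em rules}
\[r=(s_1,\dots,s_k;\,y;\,s).\]
Here $k\ge1$, the $s_i\in S$ are distinct, $s\in S$, and $y\in A^{\pm1}\cup\{1\}$. We require $s\ne s_1$ if $y=1$.

A {\em token} is a pair $\tau=(q,s)\in Q\times S$, and $\pos\tau=q$ is its {\em position}. At $q\in Q$, the rule $r$ has {\em inputs} $(q,s_1),\dots,(q,s_k)$ and {\em output} $(qy,s)$.

Fix a finite set of tokens, called {\em seeds}. The {\em run} is the smallest set of tokens that contains the seeds and contains an output whenever it contains the corresponding inputs. In that situation we say that $r$ {\em fires} at $q$. The run is {\em unambiguous} if no seed is the output of a firing and no two firings have the same output.
\end{defn}

For the rest of this section we fix an unambiguous run, and all tokens belong to it. Each token other than a seed comes from a unique firing, whose inputs were produced earlier. Its {\em parent} is the first input $(q,s_1)$. This makes the run a locally finite forest $\PP$ whose roots are the seeds. A token counts as one of its own descendants. We write $\pa\PP$ for the compact space of rays of $\PP$ starting at a root, and $\tau\to\infty$ when $\tau$ leaves every finite set. Since $S$ is finite, $\pos\tau$ then leaves every finite set.

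\begin{defn}
The forest is {\em shrinking} if the diameter in $\bar Q$ of the set of positions of descendants of $\tau$ tends to $0$ as $\tau\to\infty$.
\end{defn}

\subsection{The group and its free subgroup}
Let $B$ consist of four new letters $o_s,a_s,b_s,c_s$ for each $s\in S$. The symbol $\lm$ ranges over $\{o,a,b,c\}$. Let $N$ be a large integer. Number the pairs $(r,\lm)$ by $0,1,2,\dots$, and give the pair with number $l$ the interval
\[I_{r,\lm}=\{N^2+lN+1,\dots,N^2+(l+1)N\}.\]
For $r=(s_1,\dots,s_k;y;s)$ define the positive word
\[W_{r,\lm}=o_{s_1}\Big(\prod_{i\in I_{r,\lm}}a_{s_1}^{\,i}\,b_{s_1}b_{s_2}\cdots b_{s_k}\Big)c_{s_1},\]
with the factors in increasing order. Let $G$ be obtained from $Q$ by adding the generators $B$ and the relations
\begin{equation}\label{eq-rel}
y\,\lm_s\,y^{-1}=W_{r,\lm}.
\end{equation}
The group $G$ depends on the rules and not on the seeds.

The new relators are cyclically reduced and have length $(1+o(1))N^3$ as $N\to\infty$. Each subword $b_{s_k}a_{s_1}^ib_{s_1}$ occurs just once among all relators and their inverses. So the new relators are not proper powers, and their pieces have length $O(N^2)$. A subword common to a new relator and a relator of $Q$ has length at most $1$. We can therefore fix $N$ so that:
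\begin{itemize}
\item[(N1)] the presentation of $G$ is $C'(1/12)$;
\item[(N2)] every subword comprising more than a third of a new relator contains $(b_{s_1}\cdots b_{s_k})^{\pm1}$;
\item[(N3)] $\frac12|W|+4\le\frac23|W'|$ for any two of the words $W_{r,\lm}$.
\end{itemize}
Killing $B$ retracts $G$ onto $Q$, so $Q$ is isometrically embedded in $G$.

Let $F$ be the abstract free group with basis the symbols $w(\tau,\lm)$, where $\tau$ is a seed. For the other tokens we define positive words $w(\tau,\lm)\in F$ inductively. If $\tau$ is the output of $r$ at $q$, then $w(\tau,\lm)$ is obtained from $W_{r,\lm}$ by replacing each letter $\mu_{s_i}$ by $w((q,s_i),\mu)$. Writing $\tau^-$ for the parent of $\tau$, we have
\begin{equation}\label{eq-prefix}
w(\tau,\lm)\text{ has proper prefix }w(\tau^-,o)\text{ and proper suffix }w(\tau^-,c).
\end{equation}
In particular $|w(\tau,\lm)|\to\infty$ as $\tau\to\infty$. Define $\theta:F\to G$ on the basis by
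\begin{equation}\label{eq-theta}
\theta(w(\tau,\lm))=q\lm_sq^{-1},\qquad\tau=(q,s).
\end{equation}
By \eqref{eq-rel} and induction, \eqref{eq-theta} holds for every token.

Let $Z$ be the labelled graph with vertex set $F\times Q$ and the following edges.
\begin{itemize}
\item For $x\in A$, an edge labelled $x$ from $(h,q)$ to $(h,qx)$.
\item For each token $\tau=(q,s)$, an edge labelled $\lm_s$ from $(h,q)$ to $(h\,w(\tau,\lm),q)$. We say that this edge {\em belongs to} $\tau$.
\end{itemize}
The graph $Z$ is connected, and a path in it is determined by its label and any one of its vertices. We call the sets $\{h\}\times Q$ {\em sheets}. By \eqref{eq-theta}, $(h,q)\mapsto\theta(h)q$ defines a label-preserving map from $Z$ to the Cayley graph of $G$.

\begin{prop}\label{prop-convex}
This map is an embedding, and every geodesic of $G$ joining two vertices of $Z$ lies in $Z$. In particular $\theta$ is injective.
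\end{prop}

\begin{proof}
We claim that a path in $Z$ that reads more than a third of a relator extends to a closed path in $Z$ reading the whole relator. This is clear for relators of $Q$. For the relator of $(r,\lm)$, condition (N2) shows that the path contains edges labelled $b_{s_1},\dots,b_{s_k}$ with a common $Q$-coordinate $q$. Hence $r$ fires at $q$. By unambiguity, this is the firing used to define the words of its output. So the relator labels a closed path at each vertex $(h,q)$. For a suitable $h$ this closed path contains the given one, which proves the claim.

Now join two vertices of $Z$ by a shortest path $\sigma$ in $Z$. Its label is reduced, and by the claim it contains no more than half of a relator. So it is taut. Lemma \ref{lem-ladder}(1) gives injectivity. Lemma \ref{lem-ladder}(3) and the claim give the statement about geodesics.
\end{proof}

From now on we regard $F$ as a subgroup of $G$, and $Z$ as a subgraph of the Cayley graph.

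\subsection{Walls and descent paths}
Call a word {\em admissible} if it has the form $g_0u_1g_1\cdots u_lg_l$, where:
\begin{itemize}
\item each $g_i$ is a geodesic word of $Q$, possibly empty;
\item each $u_i$ is a single letter $o_s$ or $c_s^{-1}$, or a nonempty prefix of length at most $\frac12|W|+1$ of a word $W=W_{r,\lm}^{\pm1}$.
\end{itemize}

\begin{lemma}\label{lem-adm}
Admissible words are taut.
\end{lemma}

\begin{proof}
Call the letters $o_s$ and $c_s^{-1}$ {\em markers}. In an admissible word the markers are exactly the first letters of the $u_i$, and their inverses do not occur. Hence the word is reduced. A subword shared with a relator of $Q$ lies in some $g_i$, so it is at most half of that relator.

Consider a subword shared with the cyclic word $Wy\lm_s^{-1}y^{-1}$, where $W=W_{r,\lm}$. It misses the last letter of $W$, which is the inverse of a marker. So, apart from at most three letters, it is a subword of $W$. That subword has no letter from $A^{\pm1}$ and no marker after its first letter. It therefore lies in one $u_i$, and (N3) gives the required bound. The same argument applies to the inverse relator, since $W^{-1}$ also ends with the inverse of a marker.
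\end{proof}

Let $T$ be the Cayley tree of $F$. An edge of $Z$ from $(h,q)$ to $(h',q)$ {\em lies over} an edge $m$ of $T$ if $m\subseteq[h,h']_F$. The edges over $m$ form a wall: if $m$ separates $h$ from $h'$, every path in $Z$ between the sheets of $h$ and $h'$ contains one of them. Exactly one edge over $m$ belongs to a seed. We call it $\hat m$.

\smallskip
\noindent{\bf Descent paths.} Let $E$ lie over $m$. Suppose that $E$ belongs to a token other than a seed. The firing that produced this token gives a relator cycle through $E$. Along the {\em long side} of this cycle, labelled $W_{r,\lm}$, the positive words of the edges concatenate to the word of $E$. Hence exactly one edge of the long side lies over $m$, and its word is shorter than that of $E$. Repeating this step, we obtain edges
\[E=E_n,\ E_{n-1},\ \dots,\ E_0=\hat m\]
over $m$. Let $E_i$ belong to $\tau_i$. For $i\ge1$, let $y_i$ and $W_i$ be the data of the relation used at $E_i$.

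Let $z_0$ be either endpoint of $E_0$. For $i\ge1$, let $z_i$ be the initial vertex of $E_i$ if $E_{i-1}$ is in the first half of the long side, and the terminal vertex otherwise. Then the relator cycle contains a path from $z_i$ to $z_{i-1}$ labelled $y_i^{-1}u_i$, where $u_i$ is a prefix of $W_i^{\pm1}$ of length at most $\frac12|W_i|+1$. If $u_i$ is empty, then $E_{i-1}$ is the first or last edge of the long side. Both of these belong to the first input, so
\begin{equation}\label{eq-parent}
u_i\text{ empty}\ \Longrightarrow\ \tau_{i-1}=\tau_i^-.
\end{equation}
The concatenation of these paths is the {\em descent path} from $z_n$ to $z_0$. The nonempty $u_i$ cut it into stretches, each contained in one sheet. To {\em tighten} the path is to replace each stretch by a geodesic of its sheet. The result has an admissible label.

\begin{lemma}\label{lem-wall}
There is a constant $D$ with the following property. Let $E$ lie over $m$, and let $x$ be a point on a geodesic from an endpoint of $E$ to an endpoint of $\hat m$. Then there are $h\in F$, a token $\tau$ and a descendant $\tau'$ of $\tau$ such that
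\begin{enumerate}
\item $x$ is within $D$ of $h[\pos\tau,\pos\tau']_Q$;
\item $m$ lies on $[h,h\,w(\tau,\lm)^{\pm1}]_F$ for some $\lm$ and some sign.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem-adm} and \ref{lem-ladder}(2), $x$ is uniformly close to the tightened descent path. The $u_i$ have bounded length, so $x$ is uniformly close to a tightened stretch, in the sheet of $h$ say. This stretch starts at some $z_i$ and ends within distance $1$ of some $z_j$, where $j\le i$ and $u_i,\dots,u_{j+1}$ are empty. We have $z_i=(h,\pos\tau_i)$ and $z_j=(h,\pos\tau_j)$. By \eqref{eq-parent}, $\tau_i$ is a descendant of $\tau_j$. Take $\tau=\tau_j$ and $\tau'=\tau_i$. Then (1) holds by hyperbolicity, and (2) holds because $E_j$ lies over $m$ and has $z_j$ as an endpoint.
\end{proof}

\begin{lemma}\label{lem-near}
There is a constant $D'$ with the following property. Let $\tau$ be a token other than a seed. Let $f\in F$ lie on
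\[[w(\tau^-,o),w(\tau,o)]_F\quad\text{or}\quad[w(\tau^-,c)^{-1},w(\tau,c)^{-1}]_F.\]
Then $[1,f]_G$ passes within $D'$ of $\pos\tau$. Consequently $\rho(f,\pos\tau)\to0$ as $\tau\to\infty$, uniformly in $f$.
\end{lemma}

\begin{proof}
Let $\tau=(q,s)$, and let $m$ be an edge of the first segment with endpoint $f$. The edge $E$ labelled $o_s$ that leaves $(1,q)$ lies over $m$. Form its descent path, with $z_0$ in the sheet of $f$. Then $d_G(z_0,f)$ is bounded, because there are finitely many seeds.

Suppose $z_n=(1,q)$. The first edge of the long side lies only over edges of $[1,w(\tau^-,o)]_F$, so it is not $E_{n-1}$. Hence $u_n$ is nonempty. Precede the descent path by $[1,q]_Q$ and tighten. We get a path from $1$ to $z_0$ that has an admissible label and passes through $qy_n^{-1}$.

Suppose instead that $z_n$ is the terminal vertex of $E$. Precede the tightened descent path by $[1,q]_Q$ and $E$. The label is again admissible, and the path passes through $q$.

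In both cases Lemmas \ref{lem-adm} and \ref{lem-ladder}(2) apply. For the second segment, argue in the same way with the edge labelled $c_s$ that arrives at $(1,q)$, read backwards.
\end{proof}

\subsection{Boundary of $F$}
For $\omega=(\tau_0,\tau_1,\dots)\in\pa\PP$, \eqref{eq-prefix} shows that the limits
\[\iota_+(\omega)=\lim w(\tau_i,o),\qquad\iota_-(\omega)=\lim w(\tau_i,c)^{-1}\]
exist in $\pa F$ and depend continuously on $\omega$. By Lemma \ref{lem-near},
\begin{equation}\label{eq-acc}
\text{$[1,\iota_\pm(\omega))_F$ and $(\pos\tau_i)_i$ have the same accumulation set in $\pa G$.}
\end{equation}

\begin{lemma}\label{lem-inj}
The map $\iota_+:\pa\PP\to\pa F$ is a topological embedding.
\end{lemma}

\begin{proof}
Call two positive words {\em incomparable} if neither is a prefix of the other. The words of the seeds are pairwise incomparable. Suppose that the four words of $\tau$ are pairwise incomparable. A word of a child of $\tau$ begins with $w(\tau,o)w(\tau,a)^iw(\tau,b)$, and $i$ determines the rule and the symbol $\lm$. So all the words of all the children of $\tau$ are pairwise incomparable. By induction this holds for every $\tau$. Hence $\iota_+$ is injective, and its domain is compact.
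\end{proof}

\begin{prop}\label{prop-bad}
Let $h_n,h_n'\in F$ converge to $\eta\in\pa F$, and suppose that the geodesics $[h_n,h_n']_G$ all meet a fixed ball. Then $\PP$ is not shrinking, and $\eta=h\,\iota_\pm(\omega)$ for some $h\in F$, some $\omega\in\pa\PP$ and some sign.
\end{prop}

\begin{proof}
By Proposition \ref{prop-convex} the geodesics lie in $Z$. We may assume that they all pass through one vertex $x=(f,q)$. Let $m_1,m_2,\dots$ be the edges of the ray $[f,\eta)_F$.

Fix $i$. For large $n$, the edge $m_i$ separates $f$ from both $h_n$ and $h_n'$. So $[h_n,h_n']_G$ contains an edge over $m_i$ on each side of $x$. By slimness of triangles, $x$ is uniformly close to a geodesic from an endpoint of one of these edges to an endpoint of $\hat m_i$. Lemma \ref{lem-wall} gives $f_i\in F$ and a token $\tau_i$ with a descendant $\tau_i'$ such that $f_i[\pos\tau_i,\pos\tau_i']_Q$ passes uniformly close to $x$, and
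\[m_i\subseteq[f_i,f_i\,w(\tau_i,\lm_i)^{\pm1}]_F.\]

A ball contains finitely many vertices of $Z$. After passing to a subsequence, $f_i=h$ is constant, the sign is constant, and the geodesics $[\pos\tau_i,\pos\tau'_i]_Q$ pass through a common point. The displayed inclusion shows that $h\,w(\tau_i,\lm_i)^{\pm1}\to\eta$. In particular $\tau_i\to\infty$. Since $\rho(\pos\tau_i,\pos\tau_i')$ does not tend to $0$, the forest is not shrinking.

By local finiteness, a further subsequence of $\tau_i$ converges to some $\omega\in\pa\PP$. Then $w(\tau_i,\lm_i)^{\pm1}\to\iota_\pm(\omega)$ by \eqref{eq-prefix}.
\end{proof}

\begin{theorem}\label{thm-dict}
For every unambiguous run the following hold.
\begin{enumerate}
\item $F\to G$ admits a CT map if and only if $\PP$ is shrinking.
\item Every geodesic ray of $F$ lands in $\pa G$ if and only if the positions converge in $\bar Q$ along every ray of $\PP$.
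\item If the CT map exists, it sends $\iota_+(\omega)$ to the limit of the positions along $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\PP$ is shrinking, the CT map exists by Proposition \ref{prop-bad}. Conversely, suppose that it exists. Let $\tau\to\infty$, and let $\tau'$ be any descendant of $\tau$. The word $w(\tau,o)$ is a prefix of $w(\tau',o)$, and its length tends to infinity. So the distance between these elements tends to $0$ in $\bar F$, and by uniform continuity also in $\bar G$. Lemma \ref{lem-near} gives $\rho(\pos\tau,\pos\tau')\to0$.

(2) If every ray lands, the positions converge by \eqref{eq-acc}. Suppose that a ray $[f,\eta)_F$ does not land. It contains two sequences with different limits in $\pa G$. By Proposition \ref{prop-bad}, it eventually coincides with a ray $h[1,\iota_\pm(\omega))_F$. By \eqref{eq-acc}, the positions along $\omega$ do not converge.

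(3) This follows from \eqref{eq-acc}.
\end{proof}

\section{Rule systems from Turing machines}\label{sec-draw}

\subsection{A grid in a hyperbolic group}
Fix a large integer $M$ and put
\[Q=\langle x_1,x_2,t\mid t^{-1}x_it=\phi(x_i),\ i=1,2\rangle,\qquad\phi(x_i)=\prod_{l=iM+1}^{(i+1)M}x_2^{\,l}x_1.\]
The relators have length at least $M^2$ and the pieces have length $O(M)$, so Convention \ref{con-Q} holds. The words $\phi(x_1)$ and $\phi(x_2)$ do not commute. Hence $\phi$ is injective, and $Q$ is an ascending HNN extension of the free group on $x_1,x_2$.

Let $g=x_1tx_1^{-1}$ and $\xi=g^{+\infty}\in\pa Q$. The stabilizer of $t^{+\infty}$ is cyclic and $x_1$ does not commute with $t$. So $\xi=x_1t^{+\infty}\ne t^{+\infty}$. Since $g$ fixes $\xi$,
\begin{equation}\label{eq-distinct}
g^kt^{+\infty}\ne\xi\quad\text{for all }k.
\end{equation}

For $n\ge0$, {\em row $n$} consists of the points $u=t^nP$, where $P$ is a proper, possibly empty, prefix of $\phi^n(x_1)$. We order them from left to right by the length of $P$. The points of all the rows are distinct. The {\em right letter} of $u$ is the letter $x$ following $P$ in $\phi^n(x_1)$. Its {\em left letter} is the last letter of $P$, if there is one. The {\em successors} of $u$ are the points
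\[utP'=t^{n+1}\phi(P)P',\qquad P'\text{ a proper prefix of }\phi(x).\]
Each point of row $n+1$ is a successor of exactly one point of row $n$.

The last point of row $n$ is $t^n\phi^n(x_1)x_1^{-1}=g^n$. The {\em grid points} are
\[\langle k,n\rangle=g^kt^{n-k},\qquad0\le k\le n.\]
They occur in row $n$ in the order of $k$. Those with a fixed $k$ form {\em column $k$}, which converges to $g^kt^{+\infty}$. The {\em left, right, up} and {\em down} neighbours of $\langle k,n\rangle$ are $\langle k-1,n\rangle$, $\langle k+1,n\rangle$, $\langle k,n-1\rangle$ and $\langle k,n+1\rangle$, when these are defined.

Let $\Sh(u)$ consist of $u$ and its iterated successors. Thus $\Sh(g^k)$ consists of the points of the rows $n\ge k$ that lie on or to the right of column $k$.

\begin{lemma}\label{lem-shadow}
If $u$ is in row $n$, the diameter of $\Sh(u)$ in $\bar Q$ tends to $0$ as $n\to\infty$. The same holds for its neighbourhoods of any fixed radius in $Q$. In particular the sets $\Sh(g^k)$ converge to $\xi$.
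\end{lemma}

\begin{proof}
In a sequence of successors starting at $u$, each step has bounded length and raises the exponent sum of $t$ by one. So the sequence is a uniform quasigeodesic at distance at least $n$ from $1$. Now use the stability of quasigeodesics.
\end{proof}

\subsection{Guides and instructions}
The {\em guide type} of a point $u$ of a row records its left and right letters, whether it is first in its row, whether it is last, and whether it is a grid point. There are finitely many guide types.

The guide type of a successor $utP'$ is determined by that of $u$ and by $P'$. Its two letters are read from $\phi(x)$, except that for empty $P'$ the left letter, if any, is $x_1$. It is first if and only if $u$ is first and $P'$ is empty. It is last if and only if $u$ is last and $P'$ is as long as possible. It is a grid point if and only if it is last, or $u$ is a grid point and $P'$ is empty.

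For each guide type and each $P'$, introduce a chain of one-input rules that walks along $tP'$ and outputs the guide type of the successor. The intermediate types of a chain are used nowhere else. Put a seed at $1$, with the guide type of $1$. These rules place exactly one guide token on each point of each row, and produce no token twice.

Next fix a finite set of further types, called {\em signals}. An {\em instruction}
\[s_1,\dots,s_l\xrightarrow{\ d\ }s,\qquad d\in\{\mathrm{here},\mathrm{left},\mathrm{right},\mathrm{up},\mathrm{down}\},\]
has the following meaning. Whenever a grid point $\langle k,n\rangle$ carries the signals $s_1,\dots,s_l$, put $s$ on its neighbour in direction $d$, if that neighbour exists. The instruction may be restricted to $k=0$ or to $k=n$. All these conditions on $k$ and $n$ can be read from the guide type. Each instruction is declared to be either {\em tracing} or {\em plain}.

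A tracing instruction is converted into rules as follows. Let $\gamma$ range over the guide types of the grid points where it applies.
\begin{itemize}
\item If $d$ is here, up or down, use the rules $(s_1,\dots,s_l,\gamma;y;s)$ with $y=1$, $t^{-1}$ or $t$ respectively.
\item If $d$ is right, take a new type $\mu$ used only for this instruction, and write $y(\gamma)$ for the right letter of $\gamma$. Use the rules $(s_1,\dots,s_l,\gamma;y(\gamma);\mu)$. Add $(\mu,\gamma';y(\gamma');\mu)$ for the guide types $\gamma'$ of non-grid points, and $(\mu,\gamma';1;s)$ for those of grid points.
\item If $d$ is left, do the same with the inverse of the left letter.
\end{itemize}
Thus $\mu$ travels along the row to the next grid point, where it produces $s$. A plain instruction is converted in the same way, except that the guide type is listed as the first input of every rule.

A token of type $\mu$ determines the grid point from which it was sent. So the run is unambiguous provided that no signal is put on a grid point twice.

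\subsection{The machine}\label{sub-machine}
Consider a deterministic Turing machine that never stops. Its tape has cells $0,1,2,\dots$, and its head never tries to leave the tape. Given $e\ge1$, we start it at time $e$, with the head on cell $0$, the symbol $1$ on the cells $0,\dots,e$, and the blank $\square$ elsewhere. At time $n$ the head is on a cell $k<n$, and all cells beyond $n$ are blank.

The {\em content} of a cell is its symbol, together with the state if the head is there. The content at time $n+1$ is a function $\Phi$ of the contents at time $n$ of the cell and its two neighbours. A missing neighbour counts as blank. Let $\alpha_0$ be the initial content of cell $0$.

Put a second seed, with the signal $\mathsf S$, at $\langle0,e\rangle=t^e$. Use the following plain instructions, where $\alpha,\alpha',\alpha''$ range over contents:
\begin{gather*}
\mathsf S\ins{here}\mathsf C_{\alpha_0},\qquad\mathsf S\ins{right}\mathsf I,\qquad\mathsf I\ins{right}\mathsf I,\qquad\mathsf I\ins{here}\mathsf C_1;\\
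\mathsf C_\alpha\ins{right}\mathsf L_\alpha,\qquad\mathsf C_\alpha\ins{here}\mathsf L_\square\ \text{ if }k=0;\\
\mathsf C_\alpha\ins{left}\mathsf R_\alpha,\qquad\mathsf C_\alpha\ins{here}\mathsf R_\square\ \text{ if }k=n;\\
\mathsf L_{\alpha'},\mathsf C_\alpha,\mathsf R_{\alpha''}\ins{down}\mathsf C_{\Phi(\alpha',\alpha,\alpha'')};\\
\mathsf C_\alpha\ins{down}\mathsf N\ \text{ if }k=n,\qquad\mathsf N\ins{right}\mathsf C_\square.
\end{gather*}
The first line writes the initial tape in row $e$. Suppose that each grid point of row $n$ has received exactly one $\mathsf C$-signal. The next two lines then give it exactly one $\mathsf L$-signal and one $\mathsf R$-signal. The fourth line fills the columns $0,\dots,n$ of row $n+1$, and the last line fills column $n+1$. By induction, for $n\ge e$ the point $\langle k,n\rangle$ carries $\mathsf C_\alpha$ exactly when $\alpha$ is the content of cell $k$ at time $n$. No signal is put on a grid point twice.

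\section{Main theorem}\label{sec-main}

Let $p(j)\in\{0,\dots,j-1\}$ be given for each $j\ge1$. We regard $p$ as the parent function of a tree on $\{0,1,2,\dots\}$. A {\em branch} of $p$ is a sequence $0=j_0<j_1<\cdots$ with $p(j_{i+1})=j_i$. The set of branches has the product topology.

\begin{theorem}\label{thm-main}
Let $p_e(j)$ and $v_e(j)$ be computable functions of $e,j\ge1$ with
\[0\le v_e(j)\le p_e(j)<j.\]
Then there are a torsion-free hyperbolic $C'(1/12)$ group $G$, a point $\xi\in\pa G$, and a computable family of free subgroups $H_e<G$ such that the following hold.
\begin{enumerate}
\item $H_e\to G$ admits a CT map if and only if $v_e(j)\to\infty$ as $j\to\infty$.
\item Every geodesic ray of $H_e$ lands in $\pa G$ if and only if $v_e(j_i)\to\infty$ along every branch $(j_i)$ of $p_e$.
\item If the CT map exists, its fiber over $\xi$ contains a homeomorphic copy of the space of branches of $p_e$.
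\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1. The rule system.} Choose a machine which, on input $e$, does the following for $j=1,2,\dots$ in turn. It computes $v_e(j)$ and $p_e(j)$, and marks the cells $v_e(j)$, $p_e(j)$ and $j$. It goes to cell $p_e(j)$ and enters a state {\em pick}. It then walks left to cell $v_e(j)$, walks right to cell $j$, and there enters a state {\em drop}. The state pick and the states used during this walk are called {\em carrying}; drop is not carrying. These states are used at no other time.

To the guide rules and the instructions of Subsection \ref{sub-machine}, add the following tracing instructions:
\begin{gather*}
\mathsf S\ins{here}\mathsf D,\qquad\mathsf D\ins{down}\mathsf D;\\
\mathsf D,\mathsf C_\alpha\ins{here}\mathsf P\quad\text{if $\alpha$ has state pick};\\
\mathsf P,\mathsf C_\alpha\ins{down}\mathsf P_{d(\alpha)}\quad\text{if $\alpha$ has a carrying state};\\
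\mathsf P_d\xrightarrow{\ d\ }\mathsf P\quad\text{for }d\in\{\mathrm{left},\mathrm{here},\mathrm{right}\};\\
\mathsf P,\mathsf C_\alpha\ins{here}\mathsf D\quad\text{if $\alpha$ has state drop}.
\end{gather*}
Here $d(\alpha)$ is the direction in which the head moves next. The signal $\mathsf D$ runs down column $0$ from row $e$. Inductively, column $p_e(j)$ already carries $\mathsf D$ when the $j$th walk begins. The signal $\mathsf P$ accompanies the head during that walk. At its end, $\mathsf P$ starts $\mathsf D$ in column $j$, which did not carry $\mathsf D$ before. So no signal is put on a grid point twice, and the run is unambiguous for every $e$.

Let $G$ be the group of this rule system, and let $H_e$ be the subgroup $F$ given by the two seeds. By Proposition \ref{prop-convex}, $H_e$ is free on the eight elements $\lm_{\gamma_0}$ and $t^e\lm_{\mathsf S}t^{-e}$, where $\gamma_0$ is the guide type of $1$. Let $\xi=g^{+\infty}$ as before. We now fix $e$ and omit it from $p_e$ and $v_e$.

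\smallskip
{\bf Step 2. The forest.} It has two components. The first consists of the guide tokens, the intermediate tokens of their chains, and the tokens made by plain instructions. Tokens of the last kind are leaves. Each token of this component lies near some point $u$ of a row, with all its descendants uniformly near $\Sh(u)$. By Lemma \ref{lem-shadow}, this component is shrinking. In particular, positions converge along its rays.

The second component is rooted at the seed $\mathsf S$. For each $j\ge0$ it contains {\em thread $j$}, the ray of $\mathsf D$-tokens in column $j$. For each $j\ge1$ it contains {\em trip $j$}, a finite path that leaves thread $p(j)$, visits column $v(j)$, and ends at the first token of thread $j$. It contains nothing else. Trip $j$ and thread $j$ lie in $\Sh(g^{v(j)})$. Their descendants lie on trips and threads of index at least $j$. The rows met by trip $j$ tend to infinity with $j$.

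\smallskip
{\bf Step 3. Proof of (1).} Suppose that $v(j)=k$ for infinitely many $j$. For these $j$, trip $j$ has a token in column $k$ with a descendant in column $j$. The two positions converge to $g^kt^{+\infty}$ and $\xi$. By \eqref{eq-distinct}, the forest is not shrinking.

Suppose that $v(j)\to\infty$, and let $\varepsilon>0$. Choose $K$ with $\diam\Sh(g^K)<\varepsilon$, and $J$ with $v(j)\ge K$ for $j>J$. A token on a trip or thread of index greater than $J$ has all its descendants in $\Sh(g^K)$. The other trips contain finitely many tokens. Since $p(j)\to\infty$, only finitely many trips leave the threads $0,\dots,J$. So, with finitely many exceptions, a token at $\langle k,n\rangle$ on one of these threads has all its descendants in $\Sh(\langle k,n\rangle)$. By Lemma \ref{lem-shadow}, the forest is shrinking. Theorem \ref{thm-dict}(1) now gives (1).

\smallskip
{\bf Step 4. Proof of (2) and (3).} A ray of the second component either stays eventually in one thread, or follows the trips $j_1,j_2,\dots$ of a branch. In the first case its positions converge. In the second case they converge to $\xi$ if $v(j_i)\to\infty$. Otherwise $v(j_i)=k$ infinitely often for some $k$, and they accumulate at both $\xi$ and $g^kt^{+\infty}$. Theorem \ref{thm-dict}(2) gives (2).

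If the CT map exists, then $p(j)\to\infty$, so the space of branches is compact. It maps continuously and injectively to $\pa\PP$, and along the corresponding rays the positions converge to $\xi$. Lemma \ref{lem-inj} and Theorem \ref{thm-dict}(3) give (3).
\end{proof}

\begin{theorem}\label{thm-A}
The functions in Theorem \ref{thm-main} can be chosen so that the set of $e$ for which $H_e\to G$ admits a CT map is $\Pi^0_3$-complete.
\end{theorem}

\begin{proof}
Take the sets $X_{e,k}$ of Subsection \ref{sub-rec}. Enumerate the infinite set $\{(k,x):x\in X_{e,k}\cup\{0\}\}$ without repetition as $(k_j,x_j)_{j\ge1}$, uniformly in $e$. Put $v_e(j)=p_e(j)=\min\{k_j,j-1\}$. Then $v_e(j)\to\infty$ if and only if every $X_{e,k}$ is finite. Apply Theorem \ref{thm-main}(1).
\end{proof}

\begin{theorem}\label{thm-C}
The functions in Theorem \ref{thm-main} can be chosen so that the set of $e$ for which every geodesic ray of $H_e$ lands is $\Pi^1_1$-complete.
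\end{theorem}

\begin{proof}
Let $p_e(j)=\lfloor(j-1)/2\rfloor$. This is the binary tree, so we identify its vertices with binary strings. Take the trees $Y_e$ of Subsection \ref{sub-rec}. Put $v_e(j)=0$ if $j$ is a string $0^{n_1}1\cdots0^{n_l}1$ with $(n_1,\dots,n_l)\in Y_e$, and put $v_e(j)=p_e(j)$ otherwise. Then $v_e$ fails to tend to infinity along a branch exactly when that branch encodes an infinite path of $Y_e$. Apply Theorem \ref{thm-main}(2).
\end{proof}

\section{Cannon--Thurston fibers}\label{sec-fibers}

\begin{theorem}\label{thm-B}
There is a torsion-free hyperbolic $C'(1/12)$ group $G$ with a free subgroup $H$ of rank $8$ such that the CT map $\pa H\to\pa G$ exists and has a fiber containing a Cantor set.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm-main} with $v_e(j)=p_e(j)=\lfloor(j-1)/2\rfloor$. This function tends to infinity, and its branches form a Cantor set.
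\end{proof}

The next proposition shows that every fiber of every CT map embeds in the Cantor set. The proof is a counting argument in the manner of Birman and Series \cite{BS}. We include it to show that Theorem \ref{thm-B} is sharp, and claim no priority for it.

\begin{prop}\label{prop-light}
Let $H<G$ be hyperbolic groups with a CT map. The union of the fibers with more than one point has Hausdorff dimension zero in a visual metric on $\pa H$. In particular every fiber is totally disconnected.
\end{prop}

\begin{proof}
Assume that the generators of $G$ include those of $H$. A {\em leaf} is a geodesic $\ell:\Z\to H$ whose ends have the same image in $\pa G$. The leaves with $\ell(0)=1$ form a compact set. Hence, by continuity of $\bar H\to\bar G$, for each $R$ there is $n_0$ such that
\[d_G(\ell(0),[\ell(-i),\ell(j)]_G)>R\]
for all leaves and all $i,j\ge n_0$.

Let $\gamma=[\ell(0),\ell(n)]_G$. For $n_0\le i\le n-n_0$, the ball of radius $R$ about $\ell(i)$ misses $\gamma$. Its nearest point projection to $\gamma$ therefore has diameter at most a constant $\kappa$ depending only on $G$. Projecting $\ell$ to $\gamma$ gives $|\gamma|\le4n_0+\kappa(n/R+1)$. As $R$ is arbitrary, $d_G(\ell(0),\ell(n))=o(n)$, uniformly over leaves.

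So, for fixed $\ell(0)$, the point $\ell(n)$ takes subexponentially many values. Each value confines $\ell(+\infty)$ to a set whose visual diameter is exponentially small in $n$. Thus these endpoints form a set of Hausdorff dimension zero. There are countably many choices of $\ell(0)$.
\end{proof}

\section{Other applications and related results}\label{sec-other}

We need three known results.
\begin{itemize}
\item[(F1)] A non-elementary torsion-free hyperbolic group contains malnormal quasiconvex free subgroups of every finite rank at least $2$ (\cite{Kap} for rank $2$; see \cite{DR} for the general case).
\item[(F2)] Let $\Gamma_1,\Gamma_2$ be hyperbolic groups with a common subgroup $P$ that is malnormal and quasiconvex in $\Gamma_1$. Then $\Gamma_1$ is hyperbolic relative to $P$ \cite{Bow}, and $\Gamma_1*_P\Gamma_2$ is hyperbolic relative to $\Gamma_2$ \cite{Dah}. Hence the amalgam is hyperbolic, and $\Gamma_2$ is quasiconvex in it \cite{Osin}.
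\item[(F3)] Let $\Gamma$ be hyperbolic relative to $P$, with finite generating set $X$. Take a geodesic in the Cayley graph for $X\cup P$, and replace each edge by a geodesic for $X$. The resulting {\em lift} is a uniform quasigeodesic for $X$ \cite{Sis}.
\end{itemize}

\subsection{Prescribing the subgroup}

\begin{theorem}\label{thm-D}
Let $H$ be a non-elementary torsion-free hyperbolic group.
\begin{enumerate}
\item There is a computable sequence of finite presentations of hyperbolic groups $G^*_e$, with embeddings $H\to G_e^*$, such that the set of $e$ for which the CT map exists is $\Pi^0_3$-complete.
\item Some embedding of $H$ in a hyperbolic group has a CT map that sends a Cantor set to a point.
\item For some embedding of $H$ in a hyperbolic group, a geodesic ray of $H$ does not land.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a malnormal quasiconvex free subgroup $F<H$ of rank $8$. Given an embedding of $F$ in a hyperbolic group $G$, put $G^*=H*_FG$. By (F2), $G^*$ is hyperbolic and $\bar G$ embeds in $\bar G^*$. Also $\bar F$ embeds in $\bar H$. So a CT map for $H\to G^*$ restricts to one for $F\to G$. Moreover, a ray of $F$ that does not land is at bounded distance from a geodesic ray of $H$ that does not land. By Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-C}, it remains to show that a CT map for $F\to G$ yields one for $H\to G^*$.

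Let $X$ be a finite generating set of $H$. Consider a shortest word in $X^{\pm1}\cup G$ representing an element of $H$. The subword between two consecutive letters from $G\setminus F$ cannot represent an element of $F$, since the word could then be shortened. By the normal form theorem for amalgams, the word has no letter from $G\setminus F$ at all. Thus a geodesic $\beta$ from $h$ to $h'$ in the Cayley graph of $H$ for $X\cup F$ is also a geodesic in that of $G^*$ for $X\cup G$. By (F3), its lifts to $H$ and to $G^*$ are uniform quasigeodesics.

We check Mitra's criterion. Suppose that $d_{G^*}(1,[h,h']_{G^*})\le K$. Below, ``near'' means within a distance bounded in terms of $K$. The lift of some edge of $\beta$ to $G^*$ passes near $1$. If the edge is labelled by a letter of $X^{\pm1}$, its endpoints lie in a finite subset of $H$ depending only on $K$.

Otherwise the edge joins $kf$ to $kf'$, where $k\in H$ and $f,f'\in F$. Since $G$ is quasiconvex, the coset $kG$ comes near $1$. There are thus finitely many possibilities for $kF=kG\cap H$, and we may choose $k$ from a finite set. Then $[f,f']_G$ passes near $1$. By Mitra's criterion for $F\to G$, so does $[f,f']_F$. Since $F$ is quasiconvex in $H$, so does $[kf,kf']_H$.

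In both cases the lift of $\beta$ to $H$ passes near $1$, and hence so does $[h,h']_H$.
\end{proof}

\subsection{Subgraphs of subgroups}
We use the following case of \cite[Theorem A]{HS}. Let $\hat G$ be a hyperbolic HNN extension of a hyperbolic group $G$, with stable letter $z$ and quasiconvex edge groups. Let $H<G$ be a hyperbolic subgroup that admits a CT map, meets the edge groups trivially, and has bounded nearest point projection to each of them. Then $H*\langle z\rangle\to\hat G$ admits a CT map.

\begin{theorem}\label{thm-E}
There are such groups $G<\hat G$ and a computable family of free subgroups $H_e<G$ with the following properties. Each $H_e$ meets the edge groups trivially, and each $H_e\to G$ admits a CT map. The inclusion $H_e*\langle z\rangle\to\hat G$ admits a CT map if and only if $e$ is not in the halting set.
\end{theorem}

\begin{proof}
Let $C$ be a finitely generated free group with an automorphism such that $C\rtimes\langle z\rangle$ is hyperbolic \cite{BF}. We work over $Q*C$, which satisfies Convention \ref{con-Q}.

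Take the rule system of Subsection \ref{sub-machine} for a machine with a special state. If $e$ is in the halting set, the machine enters this state exactly once, with the head on cell $0$. Otherwise it never enters it. Add the plain instructions $\mathsf C_\alpha\ins{here}\mathsf V$, for $\alpha$ having the special state, and $\mathsf V\ins{up}\mathsf V$. Then $\mathsf V$ reaches the point $1$ exactly in the halting case. Finally, let $x,x'$ range over a basis of $C$ and its inverses. Add types $s_x$ and the rules
\[(\mathsf V,\gamma_0;x;s_x),\qquad(s_x;x';s_{x'})\quad(x'\ne x^{-1}).\]
The guide type $\gamma_0$ occurs only at $1$. In the halting case these rules put one token on each element of $C\setminus\{1\}$, following the Cayley tree of $C$. Otherwise they never fire.

In both cases the run is unambiguous. Apart from this possible copy of the Cayley tree, the forest consists of the seed $\mathsf S$ and the first component described in Step 2 of Theorem \ref{thm-main}. So it is shrinking, and the resulting inclusions $H_e\to G$ admit CT maps. By \eqref{eq-theta}, $H_e$ lies in the kernel of the retraction $G\to Q*C$. Hence $H_e\cap C=1$.

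The subgroup $C$ is a retract of $G$, so it is quasiconvex. It is also malnormal. Indeed, suppose that $fcf^{-1}\in C$ with $1\ne c\in C$. The image of $f$ in $Q*C$ lies in $C$, so we may assume that this image is trivial. Then $f$ commutes with $c$. The centralizer of $c$ is cyclic, so the retraction is injective on it, and $f=1$. By (F2), $\hat G=G*_C(C\rtimes\langle z\rangle)$ is hyperbolic. It is an HNN extension of $G$ with both edge groups equal to $C$.

\smallskip
{\bf Case 1}: $e$ is not in the halting set. All tokens lie in $Q$, so the vertex $1$ separates $C\setminus\{1\}$ from $H_e\setminus\{1\}$ in $Z$. By Proposition \ref{prop-convex}, the projection of $H_e$ to $C$ is $\{1\}$. The CT map exists by the theorem of Halder and Sardar.

\smallskip
{\bf Case 2}: $e$ is in the halting set. We use the obstruction found in \cite{BR,HMS}. Since $z$ normalizes the infinite group $C$, there are $c_n\in C$ converging to $z^{+\infty}$ in $\pa\hat G$. By Lemma \ref{lem-near}, there are $h_n\in H_e$ with $\rho(h_n,c_n)\to0$ in $\bar G$. The inclusion $G\to\hat G$ admits a CT map \cite{Mit2}, so $h_n\to z^{+\infty}$ as well.

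For each fixed $k$ we then have $z^{-k}h_n\to z^{+\infty}$. Choose $n(k)$ so that $z^{-k}h_{n(k)}\to z^{+\infty}$ in $\pa\hat G$. In the boundary of the free group $H_e*\langle z\rangle$, this sequence has the same limit as $z^{-k}$. In $\pa\hat G$ the limit of $z^{-k}$ is $z^{-\infty}\ne z^{+\infty}$. So there is no CT map.
\end{proof}

\end{document}
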